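# Spatial transfer operators and the Smoluchowski semigroup: a sharp comparison at all lag times

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bittracher, Koltai and Junge showed that, on smooth functions and as $t\to0$, the spatial transfer operator $S^t$ of Langevin dynamics agrees with a rescaled Smoluchowski semigroup up to $O(t^3)$. We prove a comparison on all of $L^2$, for every lag time $t$ and every friction $\gamma\ge0$. If the force is $K$-Lipschitz, the Dirichlet forms of $S^t$ and of an explicitly time-changed Smoluchowski semigroup agree with relative error at most $18K\min(t,\gamma^{-1})^2$, in every dimension and at every temperature. For large friction we find the optimal constant. For non-quadratic potentials, no function of the Smoluchowski generator achieves a better order. We deduce estimates for metastable eigenvalues and eigenspaces, and disprove a conjecture of the same authors. On tori, the method also gives temperature-independent bounds for the slow eigenvalues of the Langevin generator.

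## 1. Setting and previous results

Let $Q$ be $\mathbb R^d$ or a flat torus, and let $\beta>0$ and $\gamma\ge0$. We assume that $e^{-\beta V}$ is integrable and that $\nabla V$ is $K$-Lipschitz. Both are standing assumptions of [1]. Call $V$ *regular* if it is also smooth, with bounded derivatives of every order $\ge2$.

Let $\pi\propto e^{-\beta V}dq$ and $\nu=\pi\otimes N(0,\beta^{-1}I)$. Consider the stationary process
$$dq_t=p_t\,dt,\qquad dp_t=-\nabla V(q_t)\,dt-\gamma p_t\,dt+\sqrt{2\gamma/\beta}\,dW_t,\qquad (q_0,p_0)\sim\nu .$$
The *spatial transfer operator* is
$$S^tu(q)=\mathbb E[u(q_t)\mid q_0=q].$$
By time reversal it is a self-adjoint contraction on $L^2(\pi)$ [1, Appendix B]. For $\gamma=0$ it is the transition operator of exact Hamiltonian Monte Carlo. Let
$$H=-\beta^{-1}\Delta+\nabla V\cdot\nabla\ \ge 0,$$
so that $e^{-sH}$ is the Smoluchowski semigroup. Norms are those of $L^2(\pi)$ or $L^2(\nu)$, or the associated operator norms.

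**The result to be improved.** Bittracher, Koltai and Junge [1] computed the first three derivatives of $S^t$ at $t=0$, the *pseudo generators* $0$, $-H$ and $\gamma H$. For each fixed, sufficiently smooth $u$ they obtained a cubic Taylor approximation with error $O(t^4)$, and
$$\|S^tu-e^{-t^2H/2}u\|=O(t^3)\qquad(t\to0).\tag{1}$$
They conjectured that (1) extends to every $u\in L^k(\pi)$. They also asked for the dependence on $\gamma$, for estimates at larger lag times, and for an explanation of the observed agreement of the dominant eigenfunctions.

**Later and related work.**

- Bittracher, Hartmann, Junge and Koltai [2] extend the short-time analysis to general coordinates and sketch approaches to long lag times.
- The overdamped limit has been quantified in Wasserstein distance, relative entropy and pathwise norms [3, 4, 5]. Uniform-in-time convergence of laws is studied in [6].
- For idealized Hamiltonian Monte Carlo, Monmarché [7] proves dimension-free entropy decay under a Hessian bound and a log-Sobolev inequality.
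- For the phase-space generator, small eigenvalues have been analysed at low temperature for Morse potentials [8], and at large friction for fixed temperature [9, 10].
- Nier, Sang and White [11] treat both limits together, for differential forms on closed manifolds. For Morse potentials, in our units, they require $\gamma\ge C\beta^{3/2}$ and obtain a relative eigenvalue error of order $(\beta^{3/2}/\gamma)^{1/8}$. They identify a temperature-independent condition on $\gamma$ as the natural one and leave that analysis open.

To my knowledge, no earlier result compares $S^t$ with the Smoluchowski semigroup in operator norm, or with relative error, uniformly in $t,\gamma,\beta$ and $d$.

## 2. Results

Define
$$\phi(t)=\int_0^te^{-\gamma s}ds,\qquad \tau(t)=\int_0^t\phi(s)\,ds=\frac{\gamma t-1+e^{-\gamma t}}{\gamma^2},\qquad E^t=e^{-\tau(t)H},$$
with $\tau(t)=t^2/2$ when $\gamma=0$. This clock is classical: it is proportional to the Ornstein–Uhlenbeck mean-square displacement of a free particle. Put
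$$\varepsilon=K\phi(t)^2\le K\min(t,\gamma^{-1})^2,\qquad \eta=K\phi(t)^{3/2}\gamma^{-1/2}\le K/\gamma^2 .$$
For fixed $t>0$ we write $S,E,\tau$ for $S^t,E^t,\tau(t)$, and set
$$D=S-E,\qquad \mathcal E_S(u)=\langle u,(I-S)u\rangle,\qquad \mathcal E_E(u)=\langle u,(I-E)u\rangle .$$

**Theorem 1 (main theorem).**

(a) For all $t>0$ and $\gamma\ge0$, as quadratic forms on $L^2(\pi)$,
$$(1-18\varepsilon)(I-E^t)\ \le\ I-S^t\ \le\ (1+18\varepsilon)(I-E^t).\tag{2}$$

(b) For all $t>0$, $\gamma>0$ and $u,v\in L^2(\pi)$,
$$|\langle v,Du\rangle|\le\frac\eta2\,\langle u,(I-S^2)u\rangle^{1/2}\langle v,(I-E^2)v\rangle^{1/2}.\tag{3}$$
In particular, $\sup_t\|S^t-E^t\|\le K/(2\gamma^2)$, and for all $t$,
$$e^{-K/\gamma^2}(I-E^t)\le I-S^t\le e^{K/\gamma^2}(I-E^t).\tag{4}$$

There is no smallness, convexity or spectral gap assumption.

The theorem contains (1) with explicit constants. Indeed, (2) gives $\|Du\|\le18\varepsilon\,\mathcal E_E(u)^{1/2}$, and $0\le t^2/2-\tau\le\gamma t^3/6$. Hence
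$$\|S^tu-e^{-t^2H/2}u\|\le t^3\Big(13K\|H^{1/2}u\|+\frac\gamma6\|Hu\|\Big).$$
Moreover, $E^t$ reproduces all three pseudo generators and is a Markov operator for every $t$. For $\gamma>0$, none of the approximations in [1] has both properties.

The error in (2) and (4) is relative, so it also controls exponentially small transition rates. Let $0=\mu_1\le\mu_2\le\cdots$ be the min–max values of $H$, and let $1-\lambda_k(t)$ be those of $I-S^t$.

**Corollary 2.** Take $\delta=\eta$ if $\gamma>0$, or $\delta=26\varepsilon$ if $\varepsilon\le1/36$. Define $\kappa\ge1$ by $\kappa^{1/2}-\kappa^{-1/2}=\delta$, so that $\kappa\le\min(e^\delta,2+\delta^2)$.

1. For every $k$,
$$\kappa^{-1}(1-e^{-\tau\mu_k})\le1-\lambda_k(t)\le\kappa(1-e^{-\tau\mu_k}).$$
2. For every measurable $B\subset Q$, the probability $\mathbb P(q_0\in B,\,q_t\notin B)$ is within a factor $\kappa$ of the same probability for the stationary Smoluchowski process at time $\tau$.
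3. Suppose $\mu_n<\mu_{n+1}$, and that $\varrho=(1-e^{-\tau\mu_n})/(1-e^{-\tau\mu_{n+1}})$ satisfies $\kappa^2\varrho<1$. Then the orthogonal projections onto the $n$ dominant eigenfunctions of $S$ and of $E$ satisfy
$$\|P_S-P_E\|\le\frac{\delta\sqrt{\kappa\varrho}}{1-\kappa\varrho}.$$
4. For all $\gamma\ge0$, $t>0$ and $n\ge1$, we have $\|(S^t)^n-e^{-n\tau H}\|\le54\varepsilon$. If $\gamma>0$, the bound $\eta/2$ also holds.
5. For all $\gamma,s,t>0$ and $n\ge1$,
$$\|S^{\gamma s}-e^{-sH}\|\le\frac1{\gamma^2}\Big(\frac K2+\frac1s\Big),\qquad \|S^{nt}-(S^t)^n\|\le\frac K{\gamma^2}+\frac1{\gamma t}.$$

Note that $\varrho\le\mu_n/\mu_{n+1}+t\mu_n/\gamma$. Thus, at any fixed $\gamma>0$, a strong separation $\mu_n\ll\mu_{n+1}$ forces the dominant eigenspaces to be close for all $t\ll\gamma/\mu_n$. This gives a quantitative form of the agreement observed in [1].

**Theorem 3 (optimality).** Fix $\beta$ and any regular $V$, and let $K=\sup_q\|\nabla^2V(q)\|$. In (i) and (iii), $t$ and $\gamma$ may vary in any way such that $\tau(t)\to0$.

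(i) $\liminf\phi(t)^{-2}\|S^t-E^t\|\ge K/(12e)$.

(ii) Fix $t>0$, and let $\eta_*(\gamma)$ be the least number that can replace $K/\gamma^2$ in (4). Then $\gamma^2\eta_*(\gamma)\to K$ as $\gamma\to\infty$.

(iii) If $V$ is not a polynomial of degree at most two, then
$$\liminf\ \phi(t)^{-2}\inf_f\|S^t-f(H)\|>0,$$
where $f$ ranges over all bounded Borel functions.

(iv) For fixed $\gamma$,
$$\lim_{t\to0}t^{-1}\|S^t-e^{-t^2H/2}\|=\frac{\gamma}{3e}.$$
Unless $\gamma=K=0$, for each $1\le k\le\infty$ there is $u\in L^k(\pi)$ for which (1) fails in the $L^k$ norm. So the conjecture of [1] is false.

The last result concerns the relaxation rates of the full Langevin process, whose generator we denote by $\mathcal L$.

**Theorem 4.** Let $Q$ be a torus, $V$ smooth and $\gamma>0$. The eigenvalues of $-\mathcal L$ with real part below $\gamma/2$ are real and semisimple. List them with multiplicity as $\Lambda_1\le\Lambda_2\le\cdots$. If $m=\mu_k/\gamma^2<1/4$, then there are at least $k$ of them, and
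$$\frac{\mu_k/\gamma}{\big(1+\frac{3K}{2\gamma^2}\big)^2+3m}\ \le\ \Lambda_k\ \le\ \frac{2\mu_k/\gamma}{1+\sqrt{1-4m}}.$$

For large $\gamma$ the relative error is $O((K+\mu_k)/\gamma^2)$, with an absolute constant. For functions on flat tori, this removes the temperature restriction of [11] and improves its error. Curved manifolds and differential forms are not treated here.

## 3. An exact formula for the error

**Reductions.** Replace $(q,p)$ by $\sqrt\beta\,(q,p)$ and $V$ by $\beta V(\cdot/\sqrt\beta)$. This preserves $K,\gamma,t$ and conjugates all operators unitarily. From now on $\beta=1$ and $\pi=e^{-V}dq$. Thus $H=\nabla^*\nabla$, where $\nabla^*=-\operatorname{div}+\nabla V\cdot$.

It suffices to prove (2) and (3) for regular $V$. To see this, convolve $V$ with even, compactly supported mollifiers. The resulting $V_n$ are regular and satisfy $\|\nabla^2V_n\|\le K$. Also $V_n\to V$ and $\nabla V_n\to\nabla V$ uniformly. By Gronwall's lemma, $S_n^tu\to S^tu$ and $E_n^tu\to E^tu$ uniformly for $u\in C_c^\infty(Q)$. The inequalities therefore pass to the limit on $C_c^\infty(Q)$, which is dense.

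Assume from now on that $V$ is regular. Let $P_s$ be the Langevin semigroup. It is a contraction on $L^2(\nu)$, also for vector-valued functions, and its generator is
$$\mathcal L=p\cdot\nabla_q-\nabla V\cdot\nabla_p+\gamma(\Delta_p-p\cdot\nabla_p).$$
Let $\Pi$ denote averaging over $p$. For $u\in C_c^\infty(Q)$ put $g_s=P_su$, so that $S^su=\Pi g_s$.

The noise is additive, so the derivatives of the stochastic flow have deterministic bounds on bounded time intervals. Hence $g_s$ has bounded spatial derivatives of all orders and solves $\partial_sg=\mathcal Lg$.

Also $\nabla V\in L^2(\pi)$. Indeed, for cutoffs $0\le\zeta\le1$, integration by parts and Young's inequality give $\|\zeta\nabla V\|^2\le2Kd+4\|\nabla\zeta\|^2$. These facts justify the integrations by parts below. In particular,
$$2\gamma\int_0^t\|\nabla_pg_s\|^2ds=\|u\|^2-\|g_t\|^2\le\langle u,(I-S^2)u\rangle,\tag{5}$$
$$\partial_sS^su=-\nabla^*\Pi\nabla_pg_s.\tag{6}$$

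We use the commutation relations familiar from hypocoercivity [12]:
$$\nabla_p\mathcal L=\mathcal L\nabla_p+\nabla_q-\gamma\nabla_p,\qquad \nabla_q\mathcal L=\mathcal L\nabla_q-\nabla^2V\,\nabla_p .$$
If $\partial_sg=\mathcal Lg$ and $\psi'+\gamma\psi=1$, they give
$$(\partial_s-\mathcal L+\gamma)(\nabla_pg-\psi\nabla_qg)=\psi\,\nabla^2V\,\nabla_pg.\tag{7}$$
The right side contains only $\nabla_pg$, the derivative controlled by (5).

**Lemma 5.** Let $u,v\in C_c^\infty(Q)$ and $v_s=e^{-(\tau(t)-\tau(s))H}v$. Then
$$\langle v,Du\rangle=-\int_0^t\!\!\int_0^se^{-\gamma(s-r)}\phi(r)\,\big\langle\nabla v_s,\ \Pi P_{s-r}(\nabla^2V\,\nabla_pg_r)\big\rangle\,dr\,ds.\tag{8}$$

*Proof.* Put $w_s=\nabla_pg_s-\phi(s)\nabla_qg_s$. Then $w_0=0$. Equation (7) with $\psi=\phi$ and Itô's formula give
$$w_s=\int_0^se^{-\gamma(s-r)}\phi(r)P_{s-r}(\nabla^2V\,\nabla_pg_r)\,dr .$$
By (6), $\partial_sS^su=-\phi(s)HS^su-\nabla^*\Pi w_s$. Since $\partial_sv_s=\phi(s)Hv_s$, it follows that
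$$\frac d{ds}\langle v_s,S^su\rangle=-\langle\nabla v_s,\Pi w_s\rangle.$$
Integrate over $[0,t]$. ∎

In particular,
$$|\langle v,Du\rangle|\le K\int_0^t\|\nabla v_s\|\int_0^se^{-\gamma(s-r)}\phi(r)\|\nabla_pg_r\|\,dr\,ds.\tag{9}$$

**Lemma 6.** If $K\tau<1$, then for $0\le r\le t$,
$$\|\nabla_pg_r\|\le\frac{\phi(r)\|\nabla u\|}{1-K\tau},\qquad \|\nabla_pg_r-\phi(r)P_r\nabla u\|\le\frac{K\tau\,\phi(r)\|\nabla u\|}{1-K\tau}.$$

*Proof.* Variation of constants gives, on the universal cover if $Q$ is a torus,
$$q_r=q_0+G_r-\int_0^r\phi(r-s)\nabla V(q_s)\,ds,\qquad G_r=\phi(r)p_0+\sqrt{2\gamma}\int_0^r\phi(r-s)\,dW_s.\tag{10}$$
Hence $J_r=\partial q_r/\partial p_0$ satisfies
$$J_r=\phi(r)I-\int_0^r\phi(r-s)\nabla^2V(q_s)J_s\,ds .$$
In matrix operator norm, this gives $\sup_{s\le r}|J_s|\le\phi(r)/(1-K\tau)$, and then $|J_r-\phi(r)I|\le K\tau\phi(r)/(1-K\tau)$. Since
$$\nabla_pg_r=\mathbb E[J_r^{\mathsf T}\nabla u(q_r)\mid q_0,p_0],$$
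Jensen's inequality and stationarity finish the proof. ∎

## 4. Proof of Theorem 1

### Part (b)

In (9), use $\phi(r)\le\sqrt{\phi(s)\phi(t)}$. The kernel $e^{-\gamma s}$ has integral $\phi(t)$ on $[0,t]$. So Cauchy–Schwarz and Young's convolution inequality give
$$|\langle v,Du\rangle|\le K\phi(t)^{3/2}\Big(\int_0^t\phi(s)\|\nabla v_s\|^2ds\Big)^{1/2}\Big(\int_0^t\|\nabla_pg_r\|^2dr\Big)^{1/2}.$$
The first integral equals $\frac12(\|v\|^2-\|Ev\|^2)$, and the second is bounded by (5). This proves (3).

Since $1-x^2\le2(1-x)$, we obtain, with $\delta=\eta$,
$$|\langle v,Du\rangle|\le\delta\,\mathcal E_S(u)^{1/2}\mathcal E_E(v)^{1/2}.\tag{11}$$
Taking $v=u$ gives $|\mathcal E_S-\mathcal E_E|\le\delta\sqrt{\mathcal E_S\mathcal E_E}$, which is equivalent to
$$\kappa^{-1}\mathcal E_E\le\mathcal E_S\le\kappa\,\mathcal E_E,\qquad \log\kappa=2\operatorname{arsinh}(\delta/2)\le\delta.\tag{12}$$
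This proves (4).

### Part (a)

The bound (3) degenerates as $\gamma t\to0$. In that regime we use Lemma 6, which costs one derivative of $u$. Self-adjointness allows us to place that derivative on the factor of lower frequency. The idea is related to the Krein–Lax theorem on symmetrizable operators.

Put $A=(\tau H)^{1/2}$. For $u\in L^2(\pi)$ define
$$u_0=1_{[0,1)}(A)u,\qquad u_j=1_{[2^{j-1},2^j)}(A)u\quad(j\ge1),$$
and set $x_0=\|Au_0\|$ and $x_j=\|u_j\|$ for $j\ge1$. Then
$$\|Au_j\|\le2^jx_j,\qquad \sum_{j\ge0}x_j^2=\langle u,\min(1,A^2)u\rangle\le\frac{\mathcal E_E(u)}{1-e^{-1}}.\tag{13}$$

**Case 1: $\varepsilon\le1/3$ and $\gamma t\le\log2$.** On $[0,t]$ we have $\phi'\ge1/2$. Thus $\tau\le\int_0^t2\phi\phi'=\phi(t)^2$, and $K\tau\le1/3$.

Insert Lemma 6 into (9), and use
$$\int_0^se^{-\gamma(s-r)}\phi(r)^2dr\le\phi(t)^2\phi(s).$$
The substitution $\sigma=1-\tau(s)/\tau(t)$ then gives
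$$|\langle v,Du\rangle|\le\frac{3\varepsilon}2\,\|Au\|\int_0^1\|Ae^{-\sigma A^2}v\|\,d\sigma.\tag{14}$$
By density, (14) holds for all $u,v$ in the domain of $A$.

For $\ell>0$,
$$\int_0^\infty\sup_{x\ge\ell}xe^{-\sigma x^2}d\sigma=\int_0^{1/(2\ell^2)}\frac{d\sigma}{\sqrt{2e\sigma}}+\int_{1/(2\ell^2)}^\infty\ell e^{-\sigma\ell^2}d\sigma=\frac2{\sqrt e\,\ell}.$$
Hence, for $j\ge1$,
$$\int_0^1\|Ae^{-\sigma A^2}u_j\|\,d\sigma\le4e^{-1/2}2^{-j}x_j.$$
This also holds for $j=0$, where the integral is at most $x_0$. By (13) and (14),
$$|\langle u_j,Du_k\rangle|\le6e^{-1/2}\varepsilon\,2^{k-j}x_jx_k .$$
Since $D$ is self-adjoint, we may exchange $j$ and $k$, and so replace $2^{k-j}$ by $2^{-|k-j|}$. As $\sum_{n\in\mathbb Z}2^{-|n|}=3$, summing gives
$$|\langle u,Du\rangle|\le18e^{-1/2}\varepsilon\sum_jx_j^2\le18\varepsilon\,\mathcal E_E(u).$$
The last step uses (13) and $e^{-1/2}<1-e^{-1}$.

**Case 2: $\varepsilon\le1/3$ and $\gamma t>\log2$.** Here $\gamma\phi(t)\ge1/2$, so $\eta\le\sqrt2\,\varepsilon<1$. By (12),
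$$|\mathcal E_S-\mathcal E_E|\le(e^\eta-1)\mathcal E_E\le3\varepsilon\,\mathcal E_E.$$

**Case 3: $\varepsilon>1/3$.** It suffices to prove $\mathcal E_S\le7\mathcal E_E$. For $u\in C_c^\infty(Q)$, stationarity gives
$$\mathcal E_S(u)=\tfrac12\mathbb E\Big|\int_0^tp_s\cdot\nabla u(q_s)\,ds\Big|^2\le\tfrac{t^2}2\|\nabla u\|^2 .$$
If $\gamma>0$, then (6) and (5) give
$$\mathcal E_S(u)=\int_0^t\langle\nabla u,\Pi\nabla_pg_s\rangle\,ds\le\sqrt{t/\gamma}\,\|\nabla u\|\,\mathcal E_S(u)^{1/2},$$
so $\mathcal E_S(u)\le(t/\gamma)\|\nabla u\|^2$.

If $\gamma t\le2$, then $\tau\ge t^2\int_0^1(1-x)e^{-2x}dx\ge t^2/4$. If $\gamma t\ge2$, then $\tau\ge t/(2\gamma)$. In both cases $\mathcal E_S(u)\le2\|Au\|^2$, and this extends to the domain of $A$. Since also $0\le I-S\le2$, every $u\in L^2(\pi)$ satisfies
$$\mathcal E_S(u)\le2\mathcal E_S(u_0)+2\mathcal E_S(u-u_0)\le4\sum_jx_j^2\le7\mathcal E_E(u).\qquad∎$$

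## 5. Proof of Corollary 2

Since $D$ is self-adjoint, (2) implies
$$|\langle v,Du\rangle|\le18\varepsilon\,\mathcal E_E(u)^{1/2}\mathcal E_E(v)^{1/2}.\tag{15}$$
If $\varepsilon\le1/36$, then $\mathcal E_E\le2\mathcal E_S$, and (11) follows with $\delta=26\varepsilon$. So (11) and (12) hold for either choice of $\delta$.

*Parts 1 and 2.* Apply the min–max principle to (12), and evaluate (12) at $u=1_B$.

*Part 3.* We use the standard relative form of the Davis–Kahan argument. Put $X=I-S$, $Y=I-E$ and
$$a=1-e^{-\tau\mu_n},\qquad b=\kappa^{-1}(1-e^{-\tau\mu_{n+1}}).$$
By part 1, $X$ has $n$ eigenvalues in $[0,\kappa a]$, and the rest of its spectrum lies in $[b,\infty)$, where $b>\kappa a$.

Let $Z=(I-P_S)P_E$. Inverting $X$ on the range of $I-P_S$, we have
$$Z=X^{-1}ZYP_E-X^{-1}(I-P_S)DP_E .$$
By (11), $\|Z\|\le(a/b)\|Z\|+\delta\sqrt{a/b}$. Finally, $a/b=\kappa\varrho$, and $\|P_S-P_E\|=\|Z\|$ because the two projections have the same finite rank.

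*Part 4.* Suppose (3) holds with a constant $c$ in place of $\eta/2$. Write
$$S^n-E^n=\sum_{j=0}^{n-1}E^{n-1-j}DS^j.$$
Apply (3) to each term and Cauchy–Schwarz to the sum. Both resulting sums telescope, giving $\|S^n-E^n\|\le c$. This proves the bound $\eta/2$.

Next let $x=18\varepsilon\le2/3$. By (2), $S\ge-x$, and
$$I-E\le\frac{I-S}{1-x}\le\frac{I-S^2}{(1-x)^2}.$$
Also $I-E\le I-E^2$. So (15) allows $c=x/(1-x)\le3x$. If $x>2/3$, use $\|S^n-E^n\|\le2<3x$.

*Part 5.* For $0<a\le b$ we have $\|e^{-aH}-e^{-bH}\|\le1-a/b$, because $y^\alpha-y\le1-\alpha$ for $y,\alpha\in(0,1]$. Combine this with part 4 and the inequalities
$$t/\gamma-\gamma^{-2}\le\tau(t)\le t/\gamma,\qquad n\tau(t)\le\tau(nt).\qquad∎$$

## 6. Proof of Theorem 3

We evaluate (8) on complex wave packets. Fix $\xi\in\mathbb R^d$ and a real $\chi\in C_c^\infty(\mathbb R^d)$ with $\int\chi^2dq=1$. Put
$$h=\sqrt{\tau(t)},\qquad u=e^{V/2}\chi\,e^{i\xi\cdot q/h},\qquad \mathcal I(\chi,\xi)=\int\chi^2\,\xi\cdot\nabla^2V\xi\,dq .$$
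On a torus, take $\chi$ with small support and periodize $u$. Then $\|u\|=1$. Define
$$\theta=\int_0^t\!\!\int_0^se^{-\gamma(s-r)}\phi(r)^2dr\,ds=\int_0^t\phi(t-r)\phi(r)^2dr .$$

**Lemma 7.** As $h\to0$, uniformly in $t$ and $\gamma$,
$$\langle u,Du\rangle=-\frac\theta\tau\Big(e^{-|\xi|^2}\mathcal I(\chi,\xi)+O(h^{1/2})\Big),\qquad \mathcal E_E(u)=1-e^{-|\xi|^2}+O(h).$$

*Proof.* With $F=|\nabla V|^2/4-\Delta V/2$, direct calculation gives
$$(h^2H-|\xi|^2)u=e^{V/2}e^{i\xi\cdot q/h}\big(-2ih\,\xi\cdot\nabla\chi+h^2(F-\Delta)\chi\big).\tag{16}$$
The right side is $O(h)$ in $L^2$. Moreover $u$ is bounded, and $h\nabla u=i\xi u+O(h)$ uniformly on $Q$.

Take $v=u$ in (8). Put $\sigma=1-\tau(s)/h^2\in[0,1]$ and $y=v_s-e^{-\sigma|\xi|^2}u$. By (16) and the spectral theorem, $\|y\|=O(h)$ and $\|h^2Hy\|=O(1)$. The case $s=0$ gives the formula for $\mathcal E_E(u)$. Also $\|h\nabla y\|^2=\langle y,h^2Hy\rangle=O(h)$, so
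$$h\nabla v_s=i\xi e^{-\sigma|\xi|^2}u+O(h^{1/2})\quad\text{in }L^2.\tag{17}$$

For the other factor in (8), Lemma 6 and the Markov property give, in $L^2$,
$$h\,\Pi P_{s-r}(\nabla^2V\,\nabla_pg_r)=\phi(r)\Big(i\,\mathbb E\big[u(q_s)\nabla^2V(q_{s-r})\xi\mid q_0\big]+O(h)\Big).\tag{18}$$
In (10), $G_s$ is a centred Gaussian independent of $q_0$. Its covariance is
$$\Big(\phi(s)^2+2\gamma\int_0^s\phi^2\Big)I=2\tau(s)I.$$
By stationarity, the drift term in (10) is $O(h^2)$ in $L^2$. So $q_s-q_0=O(h)$ in $L^2$ for all $s\le t$.

The uniform estimate on $\nabla u$ gives $|u(q+z)-u(q)e^{i\xi\cdot z/h}|\le C|z|$. Therefore, in $L^2$,
$$u(q_s)=u(q_0)e^{i\xi\cdot G_s/h}+O(h),\qquad \nabla^2V(q_{s-r})=\nabla^2V(q_0)+O(h).$$
Since $u$ and $\nabla^2V$ are bounded, the conditional expectation in (18) equals
$$e^{-(1-\sigma)|\xi|^2}u\,\nabla^2V\xi+O(h).$$
Insert this and (17) into (8). ∎

**(i)** Concavity gives $\phi(r)\ge(r/t)\phi(t)$, so $\theta\ge t\phi(t)^3/12$. Since $\tau\le t\phi(t)$,
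$$\theta/\tau\ge\phi(t)^2/12.\tag{19}$$
Apply Lemma 7 with $|\xi|=1$, choosing $\chi$ and $\xi$ so that $|\mathcal I(\chi,\xi)|$ is arbitrarily close to $K$.

**(ii)** For fixed $t$ and $\gamma\to\infty$, we have $h\to0$ and $\gamma^2\theta/\tau\to1$. Lemma 7 gives
$$\gamma^2\log\frac{\mathcal E_S(u)}{\mathcal E_E(u)}\longrightarrow\frac{\mathcal I(\chi,\xi)}{e^{|\xi|^2}-1}.$$
For small $\xi\ne0$ in a suitable direction and suitable $\chi$, the modulus of the limit is arbitrarily close to $K$. The matching upper bound is (4).

**(iii)** By polarization, some directional derivative $\partial_\xi^3V$ is not identically zero. So there are $\chi$ and $\alpha\in\mathbb R$ such that $\chi^\alpha=\chi(\cdot-2\alpha\xi)$ satisfies $\mathcal I(\chi^\alpha,\xi)\ne\mathcal I(\chi,\xi)$.

Let $u^\alpha$ be the packet built from $\chi^\alpha$, and put $T=h^{-1}(h^2H-|\xi|^2)$. By (16), $i\partial_\alpha u^\alpha=Tu^\alpha+O(h)$, locally uniformly in $\alpha$. Hence $u^\alpha=Uu^0+O(h)$, where $U=e^{-i\alpha T}$.

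The unitary $U$ commutes with $E$ and with $f(H)$. Therefore
$$2\|S-f(H)\|\ge\|U^*DU-D\|\ge|\langle u^\alpha,Du^\alpha\rangle-\langle u^0,Du^0\rangle|-O(h)\|D\| .$$
Now use Lemma 7, (19), and $\|D\|\le18K\phi(t)^2$.

**(iv)** Write $t^2/2=(1+a)\tau$, so that $a\ge0$ and $a=\gamma t/3+O(t^2)$. Then
$$\|E^t-e^{-t^2H/2}\|=\sup_{x\in\operatorname{spec}(\tau H)}e^{-x}(1-e^{-ax}).$$
This is at most $a/e$. By (16) with $|\xi|=1$, the spectrum of $\tau H$ contains a point $1+O(h)$. So the supremum is $\gamma t/(3e)+o(t)$. Since $\|D\|=O(t^2)$, the stated limit follows.

The operator $S^t-e^{-t^2H/2}$ is symmetric and bounded on every $L^k$. By duality and the Riesz–Thorin theorem, its $L^k$ operator norm is at least its $L^2$ operator norm. If (1) held for every $u\in L^k$, the uniform boundedness principle would make these norms $O(t^3)$. This contradicts the limit just proved if $\gamma>0$, and contradicts (i) if $\gamma=0<K$. ∎

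## 7. Proof of Theorem 4

Let $\mathcal A$ be the closure of $-\mathcal L$, and let $Rf(q,p)=f(q,-p)$. We use the following standard facts; see [9, 11, 13]. The operator $\mathcal A$ is maximal accretive with compact resolvent, and $\mathcal A^*=R\mathcal AR$. The functions $f$ for which $e^{-|p|^2/4}f$ is a Schwartz function form a core containing all generalized eigenfunctions.

By the Gaussian Poincaré inequality,
$$\operatorname{Re}\langle f,\mathcal Af\rangle=\gamma\|\nabla_pf\|^2\ge\gamma\|(I-\Pi)f\|^2.\tag{20}$$

**Reality.** Following [8] (see also [14]), consider the Hermitian form $[f,g]=\langle Rf,g\rangle$, for which $\mathcal A$ is symmetric. The part of $f$ that is odd in $p$ has norm at most $\|(I-\Pi)f\|$. Hence
$$\|f\|^2-2\|\nabla_pf\|^2\le[f,f]\le\|f\|^2.\tag{21}$$
Suppose $\mathcal Af=zf$ with $f\neq0$ and $\operatorname{Re}z<\gamma/2$. Then (20) and (21) give $[f,f]>0$, so $z$ is real. There is no Jordan chain, because $f=(\mathcal A-z)g$ would imply $[f,f]=0$. Distinct eigenspaces in this range are $[\cdot,\cdot]$-orthogonal, so the form is positive definite on their sum.

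**Existence and upper bound.** We use a Birman–Schwinger argument. The shift by a multiple of $\Pi$ also appears in [11].

For $0\le\lambda<\gamma$, put $B_\lambda=\mathcal A+\gamma\Pi-\lambda$. By (20),
$$\operatorname{Re}\langle f,B_\lambda f\rangle\ge(\gamma-\lambda)\|f\|^2,$$
and the same holds for $B_\lambda^*=RB_\lambda R$. So $B_\lambda$ is invertible.

The operator $M_\lambda=\gamma\Pi B_\lambda^{-1}\Pi$ on $L^2(\pi)$ is compact, self-adjoint and norm-continuous in $\lambda$, and $\|M_0\|\le1$. If $M_\lambda u=u$, then $f=\gamma B_\lambda^{-1}u$ satisfies $\Pi f=u$ and $\mathcal Af=\lambda f$.

Let $u$ be a unit vector in the span of the first $k$ eigenfunctions of $H$, and put $f=B_\lambda^{-1}u$. Since $B_\lambda^*u=p\cdot\nabla u+(\gamma-\lambda)u$,
$$1=|\langle B_\lambda^*u,f\rangle|^2\le\big(\mu_k+(\gamma-\lambda)^2\big)\|f\|^2 .$$
Therefore
$$\langle u,M_\lambda u\rangle\ge\gamma(\gamma-\lambda)\|f\|^2\ge\frac{\gamma(\gamma-\lambda)}{\mu_k+(\gamma-\lambda)^2}.$$
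The right side equals $1$ at $\lambda_*=\frac\gamma2(1-\sqrt{1-4m})$.

By min–max and continuity, each of the $k$ largest eigenvalues of $M_\lambda$ equals $1$ for some $\lambda\in[0,\lambda_*]$. So $\mathcal A$ has at least $k$ eigenvalues in $[0,\lambda_*]$, counted with multiplicity. This is the upper bound.

**Lower bound.** Put $x=\Lambda_k/\gamma$. If $x\ge1/3$ the claim is immediate, so assume $x<1/3$.

Let $\mathcal V$ be the span of the first $k$ eigenfunctions of $\mathcal A$. On $\mathcal V$, with inner product $[\cdot,\cdot]$, the operator $\mathcal A$ is self-adjoint with spectrum in $[0,\Lambda_k]$. Let $C=\max\|f\|^2/[f,f]$ over $0\ne f\in\mathcal V$. For $f\in\mathcal V$,
$$\|\nabla_pf\|^2\le\gamma^{-1}\|f\|\,\|\mathcal Af\|\le Cx\,[f,f].$$
By (21), $C\le1+2Cx$. Setting $y=x/(1-2x)<1$, we obtain
$$\|\nabla_pf\|^2\le y\,[f,f],\qquad \|\Pi f\|^2\ge(1-y)[f,f]\qquad(f\in\mathcal V).\tag{22}$$

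Now take $f\in\mathcal V$ with $[f,f]=1$. For $s\le0$, define $g_s=e^{-s\mathcal A}f$ within $\mathcal V$. Then $[g_s,g_s]^{1/2}\le e^{\Lambda_k|s|}$.

Apply (7) with $\psi=1/\gamma$, and integrate from $-\infty$ to $0$ by Duhamel's formula. The boundary term vanishes because $\mathcal V$ is finite-dimensional and $\Lambda_k<\gamma$. With (22), this gives
$$\|\nabla_pf-\gamma^{-1}\nabla_qf\|\le\frac K\gamma\sqrt y\int_0^\infty e^{-(\gamma-\Lambda_k)s}ds\le\frac{3K}{2\gamma^2}\sqrt y .$$
Put $c=(1+3K/(2\gamma^2))^2$. Then $\|\nabla\Pi f\|^2\le\|\nabla_qf\|^2\le c\gamma^2y$.

By (22), $\Pi\mathcal V$ has dimension $k$. The min–max principle for $H$ now gives
$$m\le\frac{cy}{1-y}=\frac{cx}{1-3x}.$$
Hence $x\ge m/(c+3m)$, which is the lower bound. ∎
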